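\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\leftharpoonup}
\newcommand{\la}{\rightharpoonup}
\newcommand{\bil}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Duality and Inner Actions]{Duality and Inner Actions in Hopf Algebras over Commutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ and $U\subseteq H^*$ be Hopf algebras over a commutative ring. The Blattner--Montgomery duality $(A\#H)\#U\simeq A\ot(H\#U)$ holds for all $U$--comodule algebras $A$ if and only if the natural action of $U$ on $H\#U$ is strongly inner. Otherwise, for some $A$ the two sides are not even Morita equivalent. Under a weak purity assumption, which cannot be omitted, the criterion is a twisted form of the RL--condition. No antipode is assumed bijective. The RL--condition itself is necessary when $U$ separates the points of $H$, but not in general. We also determine the noetherian rings over which all finite duals are coalgebras.
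\end{abstract}

\maketitle

\section*{Introduction}

The usual hypotheses of the duality theorem for smash products do not detect when it is true. Let $H$ be Sweedler's four-dimensional Hopf algebra, and let $U\subseteq H^*$ be spanned by its two characters. Then the isomorphism
\begin{equation}\label{dual}
(A\#H)\#U\simeq A\ot(H\#U)
\end{equation}
fails for some $U$--comodule algebra $A$. After one group-like element is adjoined to $H$, it holds for every $A$. In both cases the right-left symmetry known as the RL--condition fails (see \ref{ex:sweedler}).

Blattner and Montgomery \cite{BM} proved \eqref{dual} over a field, for a Hopf subalgebra $U$ of $H^\circ$ which satisfies the RL--condition, when $H$ and $U$ have bijective antipodes. The finite case is also due to Van den Bergh \cite{VdB}. The theorem was carried to Dedekind domains in \cite{CN}. Abuhlail, G\'omez-Torrecillas and Lobillo \cite[Theorem 3.2]{AGL} proved it over a noetherian ring $R$, provided $H^\circ$ is pure in $R^H$.

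The strongest later versions that we know are those of Koppinen \cite{Ko}, Chen \cite{Ch} and Abuhlail \cite{Ab}. They cover crossed products, and they separate the algebra $U$ from a space $V$ of coefficients of the action. In \cite[Proposition 2.7, Theorem 2.9]{Ab}, $H^{op}$ is a Hopf algebra, the pair $(V,U)$ satisfies the RL--condition, and $U$ is $A\ot H$--pure. Versions for an arbitrary antipode, with their own conditions, are in \cite[Theorem 4.2]{Ko} and \cite[Section 3]{Ab}. A version for weak multiplier Hopf algebras appears in \cite{Zh}. These results give sufficient conditions, and we know of no converse.

Our main result, Theorem \ref{main}, gives a necessary and sufficient condition. Let $R$ be any commutative ring, $V$ any Hopf algebra paired with $H$, and $U$ any right $H$--module subalgebra of $H^*$. Then \eqref{dual} holds for all $V$--comodule algebras if and only if the action of $V$ on $H\#U$ is strongly inner. No naturality is required of the isomorphisms. Indeed, a Morita equivalence for one explicit algebra $A$ already forces the condition.

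In the classical case $U=V$, the theorem settles the role of each hypothesis of \cite[Theorem 3.2]{AGL}. The ring need not be noetherian. Bijectivity of the antipode of $H$ is not needed, and that of the antipode of $U$ follows from the RL--condition. Purity of $H^\circ$ can be replaced by injectivity of the single map $H\ot U\to\End_R(H)$, which is automatic for projective $H$ but cannot be dropped. Under this assumption, duality is equivalent to the RL--condition twisted by a $1$--cocycle. It is equivalent to the RL--condition itself if $U$ separates points.

It is standard that strongly inner actions can be untwisted \cite{BCM,Mo}, and Beattie \cite{Be} studied duality theorems from this point of view. The new ingredient is the converse, which we prove in Section 2 for an arbitrary module algebra. Section 3 applies it to $H\#U$. Section 4 gives examples, and shows that over a noetherian ring all finite duals are coalgebras exactly when the global dimension is at most two. We do not treat crossed products with a nontrivial cocycle.

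\section{Preliminaries and Notation}

Throughout, $R$ is a commutative ring, $\ot=\ot_R$ and $M^*=\Hom_R(M,R)$. Algebras are associative and unital. No module is assumed flat, and no antipode is assumed bijective, unless we say so. We use Sweedler's notation and write $*$ for convolution.

Let $V$ be a Hopf algebra. A \emph{right $V$--module algebra} is an algebra $D$ with a right action $\ra$ of $V$ such that
\[
(de)\ra f=\sum(d\ra f_1)(e\ra f_2),\qquad 1\ra f=\epsilon(f)1 .
\]
If $A$ is a right $V$--comodule algebra, $A\ltimes D$ denotes the module $A\ot D$ with the associative product
\begin{equation}\label{smash}
(a\ot d)(b\ot e)=\sum ab_0\ot(d\ra b_1)e .
\end{equation}
The symbol $A\ot D$ is kept for the ordinary tensor product of algebras.

We need the following facts from Morita theory \cite[\S18]{La}. If two rings $W$ and $W'$ are Morita equivalent, there is an \emph{invertible} $(W,W')$--bimodule $Y$. This means that $Y$ is a finitely generated projective generator on both sides, and that each ring is the endomorphism ring of $Y$ over the other. The equation $\mathfrak aY=Y\mathfrak a'$ defines an isomorphism between the lattices of two-sided ideals. For corresponding ideals,
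\[
\mathfrak a=\{w\mid wY\subseteq Y\mathfrak a'\},\qquad \mathfrak a'=\{w'\mid Yw'\subseteq\mathfrak aY\},
\]
and $Y/\mathfrak aY$ is an invertible $(W/\mathfrak a,W'/\mathfrak a')$--bimodule.

\section{Strongly inner actions}

In this section $V$ is a Hopf algebra and $D$ is a right $V$--module algebra.

\subsection{Maps which implement the action}

\begin{definition}
The action of $V$ on $D$ is \emph{strongly inner} if there is an algebra map $\pi:V\to D$ such that
\begin{equation}\label{pi}
d\,\pi(f)=\sum\pi(f_1)(d\ra f_2)\qquad(f\in V,\ d\in D).
\end{equation}
\end{definition}

The RL--condition will produce instead a linear map $r:V\to D$ with
\begin{equation}\label{r}
r(1)=1,\qquad r(fg)=r(g)r(f),\qquad r(f)\,d=\sum(d\ra f_1)\,r(f_2).
\end{equation}
If $S$ is bijective, one takes $\pi=r\circ S^{-1}$. The next lemma avoids $S^{-1}$. It is modelled on the familiar argument that a monoidal natural transformation is invertible on objects with duals.

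\begin{lemma}\label{invert}
If an algebra map $\pi$ satisfies \eqref{pi}, then $\pi\circ S$ satisfies \eqref{r}. Conversely, a map $r$ satisfying \eqref{r} is convolution invertible. Its inverse $\pi$ is an algebra map satisfying \eqref{pi}, and $r=\pi\circ S$.
\end{lemma}

\begin{proof}
Put $c_d(f)=\epsilon(f)d$ and $\varphi_d(f)=d\ra f$. Then \eqref{pi} reads $c_d*\pi=\pi*\varphi_d$, and the last equation in \eqref{r} reads $r*c_d=\varphi_d*r$. These are equivalent when $r$ and $\pi$ are mutually inverse. The inverse of an algebra map $\pi$ is the anti-algebra map $\pi\circ S$, so the first statement follows.

Given $r$, define $\pi(f)=\sum r(Sf_1)\ra f_2$. By \eqref{r},
\[
(\pi*r)(f)=\sum\big(r(Sf_1)\ra f_2\big)r(f_3)=\sum r(f_2)r(Sf_1)=\sum r\big(S(f_1)f_2\big)=\epsilon(f)1 .
\]
Next, \eqref{r} applied to $Sf$ gives $r(Sf)d=\sum(d\ra Sf_2)r(Sf_1)$. Hence
\begin{align*}
\epsilon(f)1&=\sum\big(r(Sf_2)r(f_1)\big)\ra f_3
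=\sum\big((r(f_1)\ra Sf_3)\,r(Sf_2)\big)\ra f_4\\
&=\sum\big(r(f_1)\ra S(f_3)f_4\big)\big(r(Sf_2)\ra f_5\big)
=\sum r(f_1)\big(r(Sf_2)\ra f_3\big)=(r*\pi)(f).
\end{align*}
So $\pi$ is the inverse of $r$, and $\pi(1)=1$. In $\Hom_R(V\ot V,D)$, the map $f\ot g\mapsto r(fg)=r(g)r(f)$ has inverse $f\ot g\mapsto\pi(fg)$ and also $f\ot g\mapsto\pi(f)\pi(g)$. Thus $\pi$ is an algebra map, and the rest follows from the first paragraph.
\end{proof}

\subsection{A test algebra}

Let $\iota:D\to E$ be an injective algebra map and let $\kappa$ be an infinite cardinal. Write $E^{(\kappa)}$ for a direct sum of $\kappa$ copies of $E$, and put
\[
W_\kappa(D,E)=\begin{pmatrix}D&E\\E^{(\kappa)}&E\end{pmatrix},\qquad
\begin{pmatrix}d&p\\q&x\end{pmatrix}\begin{pmatrix}d'&p'\\q'&x'\end{pmatrix}
=\begin{pmatrix}dd'&\iota(d)p'+px'\\q\,\iota(d')+xq'&xx'\end{pmatrix}.
\]
This is the trivial extension of $D\times E$ by the square-zero ideal of off-diagonal matrices. A \emph{retraction} of $\iota$ is a ring homomorphism $t:E\to D$ with $t\iota=id_D$. It is automatically $R$--linear.

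\begin{lemma}\label{rigid}
Let $\iota:D\to E$ and $\iota':D\to E'$ be injective algebra maps, and let $\kappa$ be an infinite cardinal larger than $|E|$ and $|E'|$. Assume that the rings $W=W_\kappa(D,E)$ and $W'=W_\kappa(D,E')$ are Morita equivalent. If $\iota'$ has a retraction, then so does $\iota$.
\end{lemma}

\begin{proof}
Call a set \emph{small} if its cardinality is less than $\kappa$. Let $I$ and $J$ be the ideals of $W$ defined by $x=0$ and by $d=0$, respectively. Then $W/I=E$, $W/J=D$ and $I+J=W$. The ideal $N=I\cap J$ consists of the off-diagonal matrices. Define $I',J',N'\subseteq W'$ in the same way. We first show that
\begin{equation}\label{small}
I=\{w\mid wW\text{ is small}\},\qquad J=\{w\mid Ww\text{ is small}\}.
\end{equation}
If $w\in I$, a product $wv$ does not depend on the lower left entry of $v$, so $wW$ is small. If $w\notin I$, multiplying $w$ on the right by the $\kappa$ basis vectors of $E^{(\kappa)}$ gives $\kappa$ distinct elements. The argument for $J$ is symmetric, and uses the injectivity of $\iota$. The same description holds in $W'$.

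Let $Y$ be an invertible $(W,W')$--bimodule. As left $W$--modules, each of $W$ and $Y$ is a direct summand of a finite power of the other. So $w\in I$ if and only if $wY$ is small. As a right module, $Y$ is a direct summand of some $W'^n$. By \eqref{small}, $yW'$ is small if and only if $y\in Y\cap (I')^{\oplus n}=YI'$. Since $Y_{W'}$ is finitely generated, $wY$ is small if and only if $wyW'$ is small for all $y\in Y$. Therefore $I=\{w\mid wY\subseteq YI'\}$, that is, $I$ corresponds to $I'$. Symmetrically $J$ corresponds to $J'$, and hence $N$ corresponds to $N'$.

It follows that $X=Y/JY$ is an invertible $(D,D)$--bimodule, that $Z=Y/IY$ is an $(E,E')$--bimodule, and that $Y/NY=X\times Z$. Since $Y$ is flat on both sides and $N^2=0=N'^2$, we obtain bimodule isomorphisms
\[
N\ot_{D\times E}(X\times Z)\simeq NY=YN'\simeq(X\times Z)\ot_{D\times E'}N'.
\]
Multiply on the left by $(1,0)\in D\times E$ and on the right by $(0,1)\in D\times E'$. The upper right corners of $N$ and $N'$ are ${}_DE_E$ and ${}_DE'_{E'}$. So
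\[
Z\simeq E\ot_EZ\simeq X\ot_DE'\qquad\text{as $(D,E')$--bimodules.}
\]
Now make $D$ a left $E'$--module through a retraction of $\iota'$. Then $Z\ot_{E'}D$ is an $(E,D)$--bimodule whose underlying $(D,D)$--bimodule is isomorphic to $X$. The left action of $E$ gives a ring homomorphism $E\to\End(X_D)=D$, which is a retraction of $\iota$.
\end{proof}

The algebra $W_\kappa(R,V)$ is a right $V$--comodule algebra, with the trivial coaction on $R$ and the regular coaction on each copy of $V$.

\begin{theorem}\label{inner}
Let $\kappa$ be an infinite cardinal larger than $|V\ot D|$. The following statements are equivalent:
\begin{enumerate}
\item The action of $V$ on $D$ is strongly inner.
\item $A\ltimes D\simeq A\ot D$ as algebras, for every right $V$--comodule algebra $A$.
\item The rings $A\ltimes D$ and $A\ot D$ are Morita equivalent for $A=W_\kappa(R,V)$.
\end{enumerate}
In this case the isomorphisms in \textup{(2)} can be chosen natural in $A$ and equal to the identity on $1\ot D$.
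\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Define $\Phi:A\ltimes D\to A\ot D$ by $\Phi(a\ot d)=\sum a_0\ot\pi(a_1)d$. Its inverse is $a\ot d\mapsto\sum a_0\ot\pi(Sa_1)d$. It is multiplicative because, by \eqref{pi},
\[
\Phi\big((a\ot d)(b\ot e)\big)=\sum a_0b_0\ot\pi(a_1)\pi(b_1)(d\ra b_2)e=\sum a_0b_0\ot\pi(a_1)\,d\,\pi(b_1)e .
\]

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). Map $D$ to $V\ltimes D$ and to $V\ot D$ by $d\mapsto1\ot d$. Both maps are injective, since $\epsilon\ot id$ splits them linearly. For $A=W_\kappa(R,V)$, formula \eqref{smash} applied to each entry gives
\[
A\ltimes D=W_\kappa(D,V\ltimes D),\qquad A\ot D=W_\kappa(D,V\ot D).
\]
On $V\ot D$ the map $\epsilon\ot id$ is a retraction. By Lemma \ref{rigid} there is a retraction $t:V\ltimes D\to D$. Then $\pi(f)=t(f\ot1)$ is an algebra map. Applying $t$ to
\[
(1\ot d)(f\ot1)=\sum(f_1\ot1)\big(1\ot(d\ra f_2)\big)
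\]
gives \eqref{pi}.
\end{proof}

\section{An application: the Blattner--Montgomery theorem and its converse}

Let $H$ and $V$ be Hopf algebras with a \emph{Hopf pairing}. This is a bilinear form $\bil--:V\times H\to R$ such that
\begin{gather*}
\bil f{hk}=\sum\bil{f_1}h\bil{f_2}k,\qquad\bil{fg}h=\sum\bil f{h_1}\bil g{h_2},\\
\bil f1=\epsilon(f),\qquad \bil1h=\epsilon(h).
\end{gather*}
Uniqueness of convolution inverses gives $\bil{Sf}h=\bil f{Sh}$. Let $U$ be a unital subalgebra of $H^*$ which is stable under the right action $(u\cdot h)(k)=u(hk)$. We write $U=V$ when the pairing maps $V$ bijectively onto $U$, which is the situation of \cite{BM,AGL}. There are two commuting actions on $H$:
\[
u\la h=\sum h_1u(h_2),\qquad h\ra f=\sum\bil f{h_1}h_2\qquad(u\in U,\ f\in V).
\]

A right $V$--comodule algebra $A$ is a left $H$--module algebra by $ha=\sum a_0\bil{a_1}h$, and its smash product is $A\#H=A\ltimes H$. Since $U$ is a right $H$--module algebra, we can form $H\#U=H\ltimes U$ and $(A\#H)\#U=(A\#H)\ltimes U$. When $U=V$ we have $u\cdot h=\sum\bil{u_1}hu_2$, so these are the usual smash products for the action $\la$.

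From now on $D=H\#U$. It is a right $V$--module algebra by
\[
(h\#u)\ra f=(h\ra f)\#u .
\]
Moreover
\begin{equation}\label{assoc}
(A\#H)\#U=A\ltimes D,
\end{equation}
because on both sides
\[
(a\ot h\ot u)(b\ot k\ot v)=\sum ab_0\ot(h\ra b_1)k_1\ot(u\cdot k_2)v .
\]

Define linear maps $\lambda,\alpha:H\#U\to\End_R(H)$ and $\rho:V\to\End_R(H)$ by
\[
\lambda(h\#u)(k)=h(u\la k),\qquad\alpha(h\#u)(k)=u(k)h,\qquad\rho(f)(k)=k\ra f .
\]
The map $\lambda$ is an algebra map. The \emph{RL--condition} is the inclusion $\rho(V)\subseteq\lambda(D)$.

\begin{remark}\label{pure}
The map $\alpha$ is injective whenever $H$ is projective, as one sees by writing $H$ as a direct summand of a free module. If $R$ is noetherian, $\alpha$ is injective if and only if $H\ot U\to H\ot R^H$ is injective \cite[Remark 2.14]{AGL}. This holds if $H$ is flat. It also holds if $U$ is pure in $R^H$, as in \cite[Theorem 3.2]{AGL}.
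\end{remark}

Let $H^U=\{z\in H\mid u\la z=u(1)z\text{ for all }u\in U\}$. For $z\in H^U$ we have $u(z)=u(1)\epsilon(z)$. So $H^U=R$ if $U$ separates the points of $H$. We also have $u\la(kz)=\sum k_1((u\cdot k_2)\la z)=(u\la k)z$, and therefore
\begin{equation}\label{commute}
\lambda(d)(kz)=\lambda(d)(k)\,z\qquad(d\in D,\ k\in H,\ z\in H^U).
\end{equation}

\begin{definition}
A \emph{cocycle} is a linear map $z:V\to H^U$ with $z(1)=1$ and $z(fg)=\sum(z(f)\ra g_1)z(g_2)$. For a cocycle $z$, put
\[
\rho_z(f)(k)=\sum(k\ra f_1)z(f_2).
\]
The \emph{twisted RL--condition} holds if $\rho_z(V)\subseteq\lambda(D)$ for some cocycle $z$.
\end{definition}

The trivial cocycle $z(f)=\epsilon(f)1$ gives $\rho_z=\rho$. For any cocycle,
\begin{equation}\label{rhoz}
\rho_z(1)=id,\qquad\rho_z(fg)=\rho_z(g)\rho_z(f),\qquad\rho_z(f)\lambda(d)=\sum\lambda(d\ra f_1)\rho_z(f_2).
\end{equation}
Indeed, both sides of the second equation send $k$ to $\sum(k\ra f_1g_1)(z(f_2)\ra g_2)z(g_3)$. By \eqref{commute}, both sides of the third, for $d=h\#u$, send $k$ to $\sum(h\ra f_1)(u\la k\ra f_2)z(f_3)$.

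\begin{lemma}\label{normal}
Assume the twisted RL--condition, and assume that $U=V$ or $H^U=R$. Then the cocycle can be chosen so that $\bil g{z(f)}=\epsilon(g)\epsilon(f)$ for all $f,g\in V$. In particular, if $H^U=R$ the RL--condition holds.
\end{lemma}

\begin{proof}
Put $\zeta=\epsilon\circ z$. In either case $\bil g{z(f)}=\epsilon(g)\zeta(f)$. So $\zeta(fg)=\sum\bil{g_1}{z(f)}\zeta(g_2)=\zeta(f)\zeta(g)$, and $\zeta$ is an algebra map. Then $z'(f)=\sum z(f_1)\zeta(Sf_2)$ is a cocycle with $\epsilon\circ z'=\epsilon$, and $\rho_{z'}(f)=\sum\rho_z(f_1)\zeta(Sf_2)\in\lambda(D)$. If $H^U=R$, then $z'$ is trivial.
\end{proof}

The next lemma is a variant of \cite[Lemma 9.4.2]{Mo}.

\begin{lemma}\label{inj}
Assume $\alpha$ to be injective. Then $\lambda$ is injective if $H^{op}$ is a Hopf algebra, or if $U=V$ has bijective antipode.
\end{lemma}

\begin{proof}
If $\overline S$ is the antipode of $H^{op}$, then $\alpha(d)(k)=\sum\lambda(d)(k_2)\overline S(k_1)$. If $U=V$, then
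\begin{equation}\label{transform}
\sum\lambda(h\#u)(Sk_1)\,k_2=\sum h\,\bil u{Sk_1}S(k_2)k_3=\alpha(h\#Su)(k).
\end{equation}
So $\lambda(d)=0$ implies $\alpha(d)=0$ in the first case, and $\alpha((id\ot S)d)=0$ in the second.
\end{proof}

\begin{proposition}\label{antipode}
Assume that $U=V$ and that the twisted RL--condition holds. Then the antipode of $U$ is bijective. Moreover, for each $f\in U$ the elements $\sum S(g_1)fg_2$, with $g\in U$, lie in a finitely generated $R$--submodule of $U$.
\end{proposition}

\begin{proof}
Choose $z$ as in Lemma \ref{normal}. Let $f\in U$ and write $\rho_z(f)=\lambda(\sum_ih_i\#u_i)$. By \eqref{transform},
\[
\sum\bil{f_1}{Sk_2}\,S(k_1)z(f_2)k_3=\sum_i\bil{Su_i}k\,h_i\qquad(k\in H).
\]
Pair this equation with $g\in U$. Since $\bil{g'}{z(f')}=\epsilon(g')\epsilon(f')$ for all $f',g'\in U$, and $U\subseteq H^*$, we get
\begin{equation}\label{ad}
\sum S(g_1)S(f)g_2=\sum_i\bil g{h_i}\,Su_i .
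\end{equation}
So every element of the form $\sum S(g_1)S(f)g_2$ lies in $S(U)$. Each $f\in U$ is a sum of such elements, because $f=\sum S(f_2)S(Sf_1)f_3$. Hence $S$ is surjective, and the last assertion now follows from \eqref{ad}.

By \eqref{rhoz} for the trivial cocycle,
\[
\sum\rho(Sf_2)\lambda(d)\rho(f_1)=\sum\lambda(d\ra Sf_3)\,\rho\big(f_1S(f_2)\big)=\lambda(d\ra Sf).
\]
As $S$ is surjective, $\ker\lambda$ is stable under the action of $U$. Thus $\lambda(D)$ is a right $U$--module algebra, and $\rho_z:U\to\lambda(D)$ satisfies \eqref{r}. By Lemma \ref{invert}, $\rho_z$ factors through $S$. So $Sf=0$ implies $\rho_z(f)=0$. Since $\epsilon(\rho_z(f)(k))=\bil fk$, it implies $f=0$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be any commutative ring, and let $H$, $V$ and $U$ be as above. The following statements are equivalent:
\begin{enumerate}[\upshape(a)]
\item $(A\#H)\#U\simeq A\ot(H\#U)$ as algebras, for every right $V$--comodule algebra $A$.
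\item $(A\#H)\#U$ and $A\ot(H\#U)$ are Morita equivalent rings, for every right $V$--comodule algebra $A$.
\item The action of $V$ on $H\#U$ is strongly inner.
\end{enumerate}
They imply:
\begin{enumerate}[\upshape(a)]
\setcounter{enumi}{3}
\item The twisted RL--condition holds.
\end{enumerate}
If $\alpha$ is injective, and either $U=V$ or $H^{op}$ is a Hopf algebra, then all four statements are equivalent. If $H^U=R$, then \textup{(d)} is equivalent to the RL--condition.
\end{theorem}

\begin{proof}
The first three statements are equivalent by \eqref{assoc} and Theorem \ref{inner}.

Assume (c). Take $r:V\to D$ satisfying \eqref{r}, and put $z(f)=\lambda(r(f))(1)$. Apply \eqref{r} with $d=k\#\epsilon$ and evaluate at $1$. This gives
\[
\lambda(r(f))(k)=\sum(k\ra f_1)z(f_2).
\]
With $d=1\#u$, \eqref{r} says that $r(f)$ commutes with $1\#u$. So $u\la z(f)=\lambda(r(f))(u\la1)=u(1)z(f)$, and $z(f)\in H^U$. Finally $z(1)=1$, and
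\[
z(fg)=\lambda(r(g))(z(f))=\sum(z(f)\ra g_1)z(g_2).
\]
Hence $z$ is a cocycle with $\rho_z=\lambda\circ r$, which proves (d).

Now assume (d) and the additional hypotheses. By Proposition \ref{antipode} and Lemma \ref{inj}, $\lambda$ is injective. By \eqref{rhoz}, the map $r=\lambda^{-1}\circ\rho_z$ satisfies \eqref{r}, and Lemma \ref{invert} gives (c). The last statement follows from Lemma \ref{normal}.
\end{proof}

By Remark \ref{pure}, the first part of the following corollary contains \cite[Theorem 3.2]{AGL}.

\begin{corollary}\label{classical}
Let $U=V$.
\begin{enumerate}
\item If $\alpha$ is injective and the RL--condition holds, then \eqref{dual} holds for every right $U$--comodule algebra $A$.
\item If \eqref{dual} holds for every $A$, then $U$ has bijective antipode, and each orbit of its right adjoint action lies in a finitely generated $R$--module. If in addition $U$ separates the points of $H$, the RL--condition holds.
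\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem \ref{main} and Proposition \ref{antipode}.
\end{proof}

The test algebra of Theorem \ref{inner} is large. Over a field, in the separating case, small algebras suffice.

\begin{proposition}\label{fd}
Let $R$ be a field, and assume that $H^U=R$ and that $\lambda$ is injective. If the RL--condition fails, there is a finite-dimensional commutative $V$--comodule algebra $A$ such that the centre of $(A\#H)\#U$ has smaller dimension than the centre of $A\ot(H\#U)$.
\end{proposition}

\begin{proof}
Choose $f\in V$ with $\rho(f)\notin\lambda(D)$, and a finite-dimensional right coideal $M\subseteq V$ containing $f$. Let $A=R\oplus M$ with $M^2=0$. The centre of $A\ot D$ contains $A$.

Let $x=\sum a_j\ot d_j$ be central in $A\ltimes D$, and put $\hat x(k)=\sum a_j\ot\lambda(d_j)(k)$. Since $x$ commutes with every $1\ot(1\#u)$, we have $\hat x(1)\in A\ot H^U$. So $\hat x(1)=a\ot1$ for some $a\in A$. Since $x$ commutes with every $1\ot(k\#\epsilon)$, we get $\hat x(k)=\sum a_0\ot(k\ra a_1)$, that is,
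\[
(id\ot\lambda)(x)=\sum a_0\ot\rho(a_1).
\]
Thus $x\mapsto a$ is an injective linear map from the centre of $A\ltimes D$ to $A$. Its image does not contain $f$. Otherwise, applying $\epsilon$ to the first factor would give $\rho(f)\in\lambda(D)$.
\end{proof}

\section{Examples}

In this section $U=V$.

\subsection{Duality without the RL--condition}\label{ex:sweedler}

Let $R$ be a field of characteristic different from $2$. Let $H$ be the eight-dimensional Hopf algebra generated by commuting group-like elements $a,b$ and an element $x$, with
\[
a^2=b^2=1,\quad x^2=0,\quad ax=-xa,\quad bx=-xb,\quad\Delta(x)=x\ot1+a\ot x .
\]
Let $\chi$ be the character with $\chi(a)=-1$, $\chi(b)=1$ and $\chi(x)=0$, and let $U=R\epsilon\oplus R\chi$. The automorphisms $\chi\la(-)$ and $(-)\ra\chi$ send $(a,b,x)$ to $(-a,b,x)$ and to $(-a,b,-x)$, respectively. In particular $b,x\in H^U$.

The RL--condition fails. Indeed, $\lambda(d)(x)=\lambda(d)(1)x$ by \eqref{commute}, while $\rho(\chi)$ fixes $1$ and sends $x$ to $-x$. However $k\ra\chi=b(\chi\la k)b$ for all $k$. So the cocycle with $z(\chi)=b$ satisfies $\rho_z(\chi)=\lambda(b\#\chi)$. By Theorem \ref{main}, \eqref{dual} holds for every $A$.

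Now replace $H$ by Sweedler's algebra, which is generated by $a$ and $x$. Then $H^U=R\oplus Rx$ is commutative, and $z(\chi)$ is a unit for any cocycle $z$. If $\rho_z(\chi)\in\lambda(D)$, then \eqref{commute} gives $-xz(\chi)=z(\chi)x$, which is impossible. So \eqref{dual} fails for some $A$.

\subsection{Groups and quantum groups}

Let $R$ be a field. If $U$ is a group algebra, Corollary \ref{classical} shows that \eqref{dual} can hold for all $A$ only if every conjugacy class of the group is finite.

Let $U=U_q(\mathfrak{sl}_2)$, where $q$ is not a root of unity, $KE=q^2EK$ and $\Delta(E)=E\ot1+K\ot E$. The right adjoint action of $E$ is $f\mapsto K^{-1}(fE-Ef)$. It sends $K^{-n}E^{n-1}$ to $(1-q^{2n})K^{-n-1}E^n$, so the orbit of $K^{-1}$ has infinite dimension. Hence, for every $H$ with $U\subseteq H^*$, duality fails for some $A$. If $U$ separates the points of $H$, Proposition \ref{fd} provides a finite-dimensional commutative $A$.

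\subsection{The role of purity}

Let $R=\Z$, $H=\Z[x]$ and $U=\Z[\partial]$, with $x$ and $\partial$ primitive and $\bil{\partial^n}p=p^{(n)}(0)$. Then $H\#U$ is the integral Weyl algebra. The element $\partial^2$ is divisible by $2$ in $\Z^H$ but not in $U$. So $U$ is not pure, and it is not $A\ot H$--pure when $A=U/2U$. Still, $H$ is free and cocommutative, so Corollary \ref{classical} gives \eqref{dual} for every $A$.

The injectivity of $\alpha$, on the other hand, cannot be removed from Corollary \ref{classical}(1). Let $H=\Z[t,y]/(4y)$ and $c=1+2y$, so that $c^2=1$. Then $H$ is the Hopf algebra of the affine group scheme with law
\[
(t,y)(t',y')=\big(t+(1+2y)t',\,y+y'\big).
\]
Let $U=\Z[\gamma,\gamma^{-1}]$ be the group algebra generated by the point $\gamma=(1,0)$. It embeds in $H^*$, since the evaluations at $t=n$, $y=0$ are linearly independent.

For $p\in H$ put $q(s)=p(t+cs,y)\in H[s]$. Then $\gamma^n\la p=q(n)$ and $p\ra\gamma^n=p(t+n,y)=q(nc)$. Since $4y=0$, Taylor's formula gives
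\[
q(nc)=q(n)+2ny\,q'(n)=q(n)+ny\big(q(n+2)-q(n)\big).
\]
Thus $\rho(\gamma^n)=\lambda\big((1-ny)\#\gamma^n+ny\#\gamma^{n+2}\big)$, and the RL--condition holds.

Suppose that the action of $U$ on $D$ is strongly inner, and take $r$ as in \eqref{r}. Then $w=r(\gamma)=\sum h_n\#\gamma^n$ is a unit with $wt=(t+1)w$. This means that $h_n(nc-1)=0$ for all $n$. Modulo $y$, the ring $D$ is a skew Laurent ring over $\Z[t]$. There $h_n\equiv0$ for $n\neq1$, and so $h_1\equiv\pm1$. But the equation for $n=1$ is $2yh_1=0$, while $2yh_1\equiv2y\not\equiv0$ modulo $y^2$. This is a contradiction. By Theorem \ref{main}, \eqref{dual} fails for some $A$, even up to Morita equivalence.

\subsection{The finite dual}

\emph{Here $R$ is noetherian.} For an algebra $B$, the finite dual $B^\circ$ is the union of the modules $(B/I)^*$, taken over the ideals $I$ which are \emph{cofinite}, that is, such that $B/I$ is finitely generated over $R$. We say that $B^\circ$ \emph{is a coalgebra} if it has a coalgebra structure with $f(ab)=\sum f_1(a)f_2(b)$ and $\epsilon(f)=f(1)$. This holds when $B^\circ$ is pure in $R^B$, in particular for every $B$ if $R$ is hereditary \cite{AGW}. Purity for all $B$ is also the hypothesis of \cite[Proposition 47]{PS}. The two properties have different ranges.

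\begin{proposition}\label{findual}
\begin{enumerate}
\item $B^\circ$ is a coalgebra for every algebra $B$ if and only if $R$ has global dimension at most $2$. In this case $B^\circ\ot C^\circ\simeq(B\ot C)^\circ$ for all algebras $B$ and $C$, and $H^\circ$ is a Hopf algebra paired with $H$ for every Hopf algebra $H$.
\item $B^\circ$ is pure in $R^B$ for every algebra $B$ if and only if $R$ is hereditary.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta:F_1\to F_0$ be a map of finitely generated free modules, and let $M$ be the cokernel of $\delta^*$. Then $\ker\delta=M^*$, and every finitely generated module $M$ arises in this way. So $R$ has global dimension at most $2$ if and only if all these $M^*$ are projective.

(1) Assume that they are. Then $(B/I)^*\ot(C/J)^*\simeq(B/I\ot C/J)^*$ for cofinite ideals $I$ and $J$. In the direct limit, $B^\circ\ot C^\circ$ is identified with the functionals on $B\ot C$ which factor through some $B/I\ot C/J$. These form $(B\ot C)^\circ$, because inverse images of cofinite ideals are cofinite. In particular, the transpose of the product maps $B^\circ$ to $B^\circ\ot B^\circ$. For a Hopf algebra, $\Delta$ and $\epsilon$ are algebra maps and $S$ is an anti-algebra map, so their transposes also restrict to the finite duals. All the axioms can be checked by evaluation, since $(B^\circ)^{\ot n}$ embeds in $(B^{\ot n})^*$.

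Conversely, let $B=R\oplus M^*\oplus M\oplus Re$. Define the product of $\varphi\in M^*$ by $m\in M$ to be $\varphi(m)e$, and let all other products of the last three summands be zero. Let $f\in B^*=B^\circ$ be the coordinate of $e$. If $B^\circ$ is a coalgebra, then $\varphi(m)=\sum f_1(\varphi)f_2(m)$. This is a finite dual basis for $M^*$, so $M^*$ is projective.

(2) Sufficiency is in \cite{AGW}. For necessity take $B=R\oplus M$ with $M^2=0$. By \cite[Remark 2.14]{AGL}, purity implies that $X\ot M^*\to\Hom_R(M,X)$ is injective for every module $X$. Since $\Hom_R(M,X)\subseteq\Hom_R(F_1^*,X)=X\ot F_1$, the submodule $\ker\delta$ is pure in $F_1$. Hence the image of $\delta$ is flat, and so projective. As $\delta$ was arbitrary, $R$ is hereditary.
\end{proof}

\begin{corollary}
Let $R$ be noetherian of global dimension at most $2$, and let $H$ be a flat Hopf algebra. Then $(A\#H)\#H^\circ\simeq A\ot(H\#H^\circ)$ for every right $H^\circ$--comodule algebra $A$ if and only if $H^\circ$ satisfies the twisted RL--condition.
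\end{corollary}

\begin{proof}
This follows from Proposition \ref{findual}, Remark \ref{pure} and Theorem \ref{main}.
\end{proof}

\end{document}
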